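\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Situation}[Theorem]{Situation}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcG}{\mathcal{G}}
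\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\uG}{\underline{G}}

\title{Comparing parahoric motivic Hecke categories along an affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bartling--\c{C}ilo\u{g}lu that the equal characteristic and Witt vector Hecke stacks of a tamely ramified parahoric carry monoidally equivalent categories of constructible $\mathbb{Z}[\tfrac1p]$-linear \'etale motives. Both stacks are fibers of a family over the affine line. We show that restriction to any fiber is a monoidal equivalence on the motives that are constant along the Schubert cells of the family. The proof rests on homotopy invariance and one paving lemma, and uses neither nearby cycles nor universal local acyclicity.
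\end{abstract}
\maketitle

\section{Introduction}

A parahoric group over a $p$-adic field has a Hecke stack built from Witt vectors, and its function field counterpart has one built from power series. The two stacks have the same combinatorics, and one would like to move sheaf-theoretic results from one to the other. Bando \cite{Ban} made this possible for split groups and \'etale sheaves by realizing both as fibers of one family. Bartling--\c{C}ilo\u{g}lu \cite{BC} extended his comparison to tamely ramified groups and to \'etale motives. They build their functor stratum by stratum from motivic nearby cycles, and then build its monoidal structure by a second induction over strata.

The aim of this article is to prove their theorem without either construction. Our equivalence is obtained from two restriction functors, and these are monoidal from the start.

Let $F/\mathbb{Q}_p$ be a finite extension with uniformizer $\pi$, and let $k$ be an algebraic closure of its residue field. Let $G$ be a connected reductive $F$-group that is split by a tame extension. Fix a rigidification of $G$ in the sense of Pappas--Zhu \cite{PZ}, and two facets $\mcF,\mcF'$ of the corresponding apartment that lie in the closure of one alcove. The construction of \cite{PZ} provides a group $G^\flat$ over $k(\!(u)\!)$ and matching facets. Write $\Hk^{\mathrm{Witt}}_k$ for the quotient of the loop group of $G$ over $k$ by the positive loop groups of $\mcF'$ on the left and $\mcF$ on the right. Write $\Hk^{\mathrm{eq}}_k$ for the same quotient for $G^\flat$.

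\begin{Theorem}[{\cite[Theorem 1.1]{BC}}]\label{thm:intro}
The stable $\infty$-categories of constructible \'etale motives with bounded support on the two stacks are canonically equivalent:
\[
\DA_c(\Hk^{\mathrm{eq}}_k,\mathbb{Z}[\tfrac1p])\simeq\DA_c(\Hk^{\mathrm{Witt}}_k,\mathbb{Z}[\tfrac1p]).
\]
For $\mcF=\mcF'$ this is an equivalence of monoidal $\infty$-categories under convolution.
\end{Theorem}

As in \cite{BC}, ``canonical'' means that the equivalence depends only on the Pappas--Zhu data. The proof also applies to bounded motives that are not constructible. We use no result of \cite{BC} or \cite{Ban}, and we do not compare our functor with theirs.

\begin{Remark}
For \'etale sheaves at Iwahori level, Yun--Zhu \cite{YZ} prove the comparison for tame groups by another method, including monodromic variants. Li--Nadler--Varshavsky--Yun \cite{LNVY} have simplified the Tao--Travkin presentation of the neutral block of the affine Hecke category as a monoidal colimit, and shown that it holds in mixed characteristic too. Their statements also concern Iwahori level, and the motives they consider have rational coefficients. No presentation of the Hecke category is needed below.
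\end{Remark}

\subsection{Method of proof}
We use the rings
\[
B^+(R)=W_\mcO(R)[\![u]\!]/(\pi-[x]u),\qquad x\in R,
\]
which are $R[\![u]\!]$ for $x=0$ and $W_\mcO(R)$ for $x=1$. They come from a line in Bando's parameter space, and give a family of Hecke stacks $\Hk$ over the affine line $S$. The Schubert cells of the family are affine spaces. Let $\mcC$ be the category of bounded motives on $\Hk$ whose restriction to each cell is pulled back from $\Spec k$. We prove that the restriction functors
\[
\DA(\Hk^{\mathrm{eq}}_k)^{\bd}\xleftarrow{\ i_0^*\ }\mcC\xrightarrow{\ i_1^*\ }\DA(\Hk^{\mathrm{Witt}}_k)^{\bd}
\]
are equivalences.

The key input is Lemma \ref{lem:paving}. It says that a Bott--Samelson cell can be cut into pieces that do not vary with $x$, on each of which the relative position is constant. Hence integrating a cellwise constant motive over such a cell gives a constant motive. We apply this three times. It shows that $\mcC$ is closed under convolution. Together with homotopy invariance, it gives the comparison without equivariance. Finally it shows that averaging over the parahoric preserves cellwise constancy, which restores the equivariance. We never have to describe the stabilizers of the orbits in the family.

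Several ingredients are borrowed. The family, and the plan of comparing its fibers by restriction, are due to Bando, who works with universally locally acyclic sheaves after Fargues--Scholze \cite[\S VI.6]{FS}. Pappas--Zhu group schemes were introduced into this family in \cite{BC}. Cellwise constant motives are a variant of the stratified Tate motives of \cite{SW,RS20,RS21,CHS}, where Bott--Samelson varieties play a similar role. The paving is a relative form of Deodhar's decomposition \cite{Deo}. Bando proves that his family is representable by adapting the proof of Bhatt--Scholze \cite{BS}. We deduce this from their theorem by restriction of scalars (Lemma \ref{lem:lattices}).

\subsection*{Notation}
Geometric:
\begin{itemize}
\item $\breve F$ is the completed maximal unramified extension of $F$, and $\mcO$ is its ring of integers. For a perfect $k$-algebra $R$, the ring of ramified Witt vectors is $W_\mcO(R)$.
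\item Schemes over $k$ are perfections of separated schemes of finite type, and our functors are defined on these. The symbols $\A^n$, $\Gm$, $\mathbb{P}^1$ denote perfections. Such schemes are reduced and Jacobson, so one can check on $k$-points whether a morphism factors through a subscheme. A proper morphism that is bijective on $k$-points is a universal homeomorphism, hence an isomorphism \cite[Lemma 3.8]{BS}.
\item A \emph{stratification} consists of the successive differences of a finite filtration by closed subschemes.
\end{itemize}
Cohomological:
\begin{itemize}
\item $\DA(Y)$ is the presentable stable $\infty$-category of \'etale motives on $Y$ with coefficients in $\mathbb{Z}[\tfrac1p]$, and $\Hom$ denotes mapping spectra. For the six functors see \cite{Ayo,CD}, and \cite[\S2]{RS21}, \cite[\S2]{vdH} for perfect schemes. We use localization, base change and the projection formula freely. Constructibility is preserved by $f^*$, $f_!$ and extensions.
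\item (Purity.) If $f$ is a composite of perfections of smooth morphisms, of total relative dimension $n$, then $f^*$ has a left adjoint $f_\sharp\simeq f_!(n)[2n]$, which commutes with base change.
\item (Homotopy invariance.) The pullback $\DA(\Spec k)\to\DA(\A^n)$ is fully faithful.
\end{itemize}

\section{The Bando affine Grassmannian over a line}

Let $S=\A^1$ with coordinate $x$. A subscript $a$ denotes the fiber over $a\in S(k)=k$. For a perfect $k[x]$-algebra $R$, put
\[
B^+(R)=W_\mcO(R)[\![u]\!]/(\pi-[x]u),\qquad B(R)=B^+(R)[1/u].
\]
The element $\pi-[x]u$ is a nonzerodivisor modulo every power of $u$. Therefore $B^+(R)$ is $u$-torsion free and $u$-adically complete, and $B^+(R)/u=R$. So each element of $B(R)$ has a unique expansion $\sum_{i\gg-\infty}[r_i]u^i$. It lies in $B^+(R)$ exactly when $r_i=0$ for all $i<0$. This gives the following principle.
\begin{equation}\label{eq:integral}
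\parbox{0.85\textwidth}{For a $B(R)$-point of an affine $\mcO[u]$-scheme, being a $B^+$-point is a closed condition on $\Spec R$. In particular it can be tested on $k$-points.}
\end{equation}
Over $a=0$ we have $B^+(R)=R[\![u]\!]$. Over $a\neq0$ we have $B^+(R)=W_\mcO(R)$, with $u=[a]^{-1}\pi$.

\subsection{Recollections on Pappas--Zhu group schemes}
The stacks in Theorem \ref{thm:intro} depend only on groups over $\breve F$ and $k(\!(u)\!)$. We therefore read the results of \cite{PZ} over $\mcO$.

\begin{Situation}[{\cite[\S3, \S4.1]{PZ}}]
The group $G_{\breve F}$ is quasi-split. It is the specialization at $u=\pi$ of
\[
\uG=\bigl(\Res_{\mcO[v^{\pm1}]/\mcO[u^{\pm1}]}H\bigr)^\gamma,\qquad v^e=u.
\]
Here $e$ is prime to $p$, and $H$ is a pinned split group with torus $T_H$ and Weyl group $W_H$. The element $\gamma$ acts on $H$ by a pinned automorphism with $\gamma^e=1$, and on $v$ by a primitive $e$-th root of unity. By definition $G^\flat=\uG_{k(\!(u)\!)}$.

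The pinning identifies the standard apartments of $\uG$ over $\breve F$, $k(\!(u)\!)$ and $\breve F(\!(u)\!)$. It identifies the Iwahori--Weyl groups with $\tW=X_*(T_H)_\gamma\rtimes W_H^\gamma$. An element $w=(\bar\lambda,\sigma)$ is represented over all three fields by
\[
\dot w=t_\lambda n_\sigma\in\uG(\mcO[u^{\pm1}]),\qquad t_\lambda=\prod_{i=0}^{e-1}\gamma^i(\lambda(v)),
\]
where $\lambda\in X_*(T_H)$ lifts $\bar\lambda$ and $n_\sigma\in H(\mathbb{Z})^\gamma$ is the Tits lift; see \cite[\S7]{Kot}. We take $\dot 1=1$.

Fix an alcove of this apartment whose closure contains $\mcF$ and $\mcF'$. It defines simple reflections, a length function $\ell$ and a Bruhat order on $\tW$. The facets in its closure correspond to the sets $J$ of simple reflections that generate a finite group $W_J$. Let $\tW^J$ be the set of $w$ that are minimal in $wW_J$.
\end{Situation}

\begin{Theorem}[{Pappas--Zhu \cite[Theorem 4.1, Corollary 11.7]{PZ}}]\label{thm:PZ}
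For each $J$, the group $\uG$ extends to a smooth affine group scheme $\mcG_J$ over $\mcO[u]$ with connected fibers, whose base changes to $\mcO$ (by $u\mapsto\pi$), to $k[\![u]\!]$ and to $\breve F[\![u]\!]$ are the parahoric group schemes of the facet $J$. There is a closed embedding $\rho\colon\mcG_J\to\GL_d$ with quasi-affine quotient.
\end{Theorem}

\begin{Lemma}\label{lem:rotation}
\begin{enumerate}
\item[(a)] The identity of $\uG$ extends to a homomorphism $\mcG_\emptyset\to\mcG_J$.
\item[(b)] For $a\in k^\times$, the specializations of $\uG$ at $u=[a]^{-1}\pi$ and at $u=\pi$ are isomorphic. The isomorphism respects all the models $\mcG_J$, and respects each $\dot w$ up to an element of the Iwahori subgroup.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $\mcO[u^{\pm1}]/\mcO[u]\to\breve F(\!(u)\!)/\breve F[\![u]\!]$ is injective, and stays so after tensoring with a flat $\mcO[u]$-algebra. Hence a morphism of flat affine $\mcO[u]$-schemes that is defined over $\mcO[u^{\pm1}]$ extends over $\mcO[u]$ as soon as it extends over $\breve F[\![u]\!]$ (compare \cite[\S4.2.1]{PZ}). This proves (a).

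For (b), choose $b\in k$ with $b^e=a^{-1}$. The substitution $v\mapsto[b]v$ commutes with $\gamma$, so it defines an automorphism of $\uG$ covering $u\mapsto[a]^{-1}u$. Over $\breve F(\!(u)\!)$ it preserves the valuation and the pinning, and so fixes the apartment pointwise. It therefore extends to the parahoric models over $\breve F[\![u]\!]$, and then to every $\mcG_J$. It fixes $n_\sigma$ and multiplies $t_\lambda$ by the norm of $\lambda([b])$. Now put $u=\pi$. That norm lies in the kernel of the Kottwitz homomorphism of the torus, hence in the Iwahori subgroup.
\end{proof}

Define functors over $S$ by
\[
LG(R)=\uG(B(R)),\qquad P_J(R)=\mcG_J(B^+(R)),\qquad P_J^{(m)}(R)=\mcG_J(B^+(R)/u^m).
\]
Put $I=P_\emptyset$, and let $\Gr_J=LG/P_J$ be the \'etale quotient. Each $\dot w$ is an element of $LG(S)$. By Theorem \ref{thm:PZ} and Lemma \ref{lem:rotation}, every fiber of $P_J$ is the positive loop group of a parahoric. So Bruhat--Tits theory \cite{BT,HR,KP} applies in each fiber. We recall what we need, writing $IwI$ for the double coset of $\dot w$ on $k$-points.
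\begin{enumerate}
\item[(BT1)] Each $g\in LG(k)$ lies in a unique $IwI$. We call $w$ the \emph{type} of $g$. The group $P_J(k)$ consists of the elements with type in $W_J$. If $\ell(\omega)=0$, then $\dot\omega$ normalizes $I$. For a simple reflection $s$ we have $IwI\cdot IsI\subset IwI\cup IwsI$, and $IwI\cdot IsI=IwsI$ if $ws>w$. If $w=\omega s_1\cdots s_n\in\tW^J$ is a reduced expression with $\ell(\omega)=0$, then multiplication is a bijection
\[
\dot\omega\, Is_1I\times^I\cdots\times^I Is_nI/I\longrightarrow IwP_J/P_J.
\]
\item[(BT2)] Let $\overline\mcG_J$ be the perfection of $\mcG_J\otimes_{\mcO[u]}\mcO[u]/(\pi,u)$. The image $\overline I_J$ of $\overline\mcG_\emptyset\to\overline\mcG_J$ is a Borel subgroup, and $I(k)$ is its preimage in $P_J(k)$. For $J=\{s\}$ the quotient $\overline\mcG_s/\overline I_s$ is $\mathbb{P}^1$.
\item[(BT3)] The orbit map from $I_a$ to the Schubert cell of $\dot w$ in $\Gr_{J,a}$ has a section, given by a product of affine root subgroups (see also \cite[\S1.4]{Zhu17}).
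\end{enumerate}
Note that the groups $\overline\mcG_J$ and $\overline I_J$ do not depend on $a$.

\begin{Lemma}\label{lem:jets}
The reduction map $P_J\to\overline\mcG_J\times S$ has a section, and $I$ is the preimage of $\overline I_J\times S$. For each $m\geq1$ there is an isomorphism of schemes $P_J^{(m)}\simeq\overline\mcG_J\times\A^N\times S$ over $\overline\mcG_J\times S$, for some $N$.
\end{Lemma}
\begin{proof}
By smoothness and completeness, $\mcG_J(B^+(R))\to\overline\mcG_J(R)$ is surjective. Lifting the universal point gives a section. The description of $I$ follows from (BT2) and \eqref{eq:integral}. Formal coordinates on $\mcG_J$ at the identity identify the kernel of $P_J^{(m)}\to\overline\mcG_J\times S$ with the functor $R\mapsto(uB^+(R)/u^m)^{\dim G}$. The expansions in $u$ identify this functor with $\A^N\times S$.
\end{proof}

\subsection{Representability}
By \cite[Theorem 8.3, Corollary 9.6]{BS}, the finite projective modules $\mcL'$ with $\pi^nW_\mcO(R)^r\subset\mcL'\subset W_\mcO(R)^r$ are parametrized by the perfection of a projective $k$-scheme.

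\begin{Lemma}\label{lem:lattices}
The finite projective modules $\mcL$ with $u^nB^+(R)^d\subset\mcL\subset B^+(R)^d$ are parametrized by a projective $S$-scheme.
\end{Lemma}
\begin{proof}
Put $V=(W_\mcO(R)[u]/u^n)^d$. This is a free $W_\mcO(R)$-module of finite rank, and
\[
E:=(B^+(R)/u^n)^d=V/(\pi-[x]u)V.
\]
A quotient $B^+(R)$-module $Q$ of $E$ is determined by $\mcL=\ker(B^+(R)^d\to Q)$, and also by $\mcL'=\ker(V\to Q)$. The modules $\mcL'$ that occur are the $u$-stable $W_\mcO(R)$-submodules containing $(\pi-[x]u)V$. They contain $\pi^nV$. These are closed conditions on the product of $S$ with the scheme of Bhatt--Scholze. So it suffices to show that $\mcL$ is finite projective if and only if $\mcL'$ is, compatibly with base change.

Let $(D,\varpi,\mcK)$ be $(B^+,u,\mcL)$ or $(W_\mcO,\pi,\mcL')$, so that $\varpi^nD(R)^r\subset\mcK\subset D(R)^r$. We claim that $\mcK$ is finite projective if and only if it is finitely generated and $\Tor_1^{D(R)}(Q,D(\kappa))=0$ for every residue field $\kappa$ of $R$. This Tor group is the kernel of $\mcK\otimes D(\kappa)\to D(\kappa)^r$, and it is $\varpi$-power torsion. So it vanishes if $\mcK$ is projective. Conversely, if these groups vanish and $\mcK$ is finitely generated, then $\mcK/\varpi\mcK$ is a finite $R$-module of constant rank $r$. It is projective because $R$ is reduced. Since $\mcK$ is $\varpi$-torsion free and $\varpi$-adically complete, it is then finite projective.

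Neither condition in the claim depends on the choice of $D$. Finite generation of $\mcK$ amounts to that of $\ker(E\to Q)$, and $B^+(R)/u^n$ is finite over $W_\mcO(R)$. Moreover, for any map $R\to R'$ of perfect rings,
\[
Q\otimes^L_{W_\mcO(R)}W_\mcO(R')\xrightarrow{\ \sim\ }Q\otimes^L_{B^+(R)}B^+(R').
\]
Indeed, filtering by powers of $u$ reduces this to the case where $Q$ is an $R$-module, and then both sides are $Q\otimes^L_RR'$. This isomorphism also gives the compatibility with base change.
\end{proof}

\begin{Proposition}\label{prop:representable}
The sheaf $\Gr_J$ is an increasing union of closed subschemes that are quasi-projective over $S$. On each of them only finitely many types occur.
\end{Proposition}
\begin{proof}
The first step is the standard argument of \cite[Proposition 1.2.6]{ZhuIntro}. The map $g\mapsto\rho(g)B^+(R)^d$ embeds $\Gr_J$ in the functor of lattices in $B(R)^d$. Write $Y=\GL_d/\mcG_J$ as an open subscheme of an affine scheme $\overline Y$. A $\mcG_J$-torsor over $B^+(R)$ is trivial \'etale locally on $R$, by smoothness and completeness. So, for $h\in\GL_d(B(R))$, the lattice $hB^+(R)^d$ lies in $\Gr_J$ exactly when the image of $h^{-1}$ in $Y(B(R))$ is a $B^+(R)$-point of $Y$. Being a $B^+$-point of $\overline Y$ is a closed condition by \eqref{eq:integral}. Landing in $Y$ is then an open condition, which is tested modulo $u$. By Lemma \ref{lem:lattices}, the locus in $\Gr_J$ where the lattice lies between $u^nB^+(R)^d$ and $u^{-n}B^+(R)^d$ is therefore quasi-projective over $S$.

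Suppose that this locus has a point of type $w=(\bar\lambda,\sigma)$ over $a$. The locus is $I$-stable, so it contains the point $\dot w$ over $a$. Hence the poles of $\rho(t_\lambda)^{\pm1}$ in that fiber are bounded in terms of $n$ alone. The eigenvalues of $\rho(t_\lambda)$ have valuations $\frac1e\langle\chi,\sum_i\gamma^i\lambda\rangle$, where $\chi$ runs through the weights of $\rho$. These weights generate $X^*(T_H)$. This leaves finitely many possibilities for $\sum_i\gamma^i\lambda$, and so for $\bar\lambda$.
\end{proof}

\subsection{Stratification and pavings}
Let $s$ be a simple reflection. By Lemma \ref{lem:jets}, $P_s/I=\mathbb{P}^1_S$ and the projection $P_s\to P_s/I$ has sections over the two standard charts. We take the base point to be $\infty$, and choose a section $y_s\colon\A^1_S\to P_s$ over its complement. All values of $y_s$ have type $s$. For a word $\bs=(s_1,\dots,s_n)$, reduced or not, put
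\[
y_\bs\colon\A^n_S\to LG,\qquad y_\bs(z)=y_{s_1}(z_1)\cdots y_{s_n}(z_n).
\]
For $\ell(\omega)=0$ we have the Bott--Samelson map
\[
\mu_{\omega,\bs}\colon X_\bs=P_{s_1}\times^I\cdots\times^IP_{s_n}/I\longrightarrow\Gr_J,\qquad(p_1,\dots,p_n)\mapsto\dot\omega p_1\cdots p_nP_J.
\]
The map $X_\bs\to S$ is a tower of Zariski locally trivial $\mathbb{P}^1$-bundles with structure group $\mathrm{PGL}_2$. The transition functions descend to finite type models, so each step is the perfection of a smooth proper morphism. In particular $\mu_{\omega,\bs}$ is proper.

Recording which of the $p_i$ lie outside $I$ gives a stratification of $X_\bs$, indexed by the subwords $\bs'$ of $\bs$, where a subword means a set of positions. The sections $y_{s_i}$ identify each stratum with an affine space:
\begin{equation}\label{eq:BS}
\text{the stratum of $\bs'$ is $\A^{|\bs'|}_S$, and $\mu_{\omega,\bs}$ is given on it by $\dot\omega y_{\bs'}$.}
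\end{equation}
For each $w\in\tW$ choose a reduced expression $w=\omega s_1\cdots s_n$, and put $y_w=\dot\omega y_\bs$. All values of $y_w$ have type $w$.

\begin{Proposition}\label{prop:cells}
For $w\in\tW^J$, the map $y_w\colon\A^{\ell(w)}_S\to\Gr_J$ is an isomorphism onto a locally closed subscheme $C_w$, whose $k$-points are the cosets with type in $wW_J$. The union $\Gr_{J,\leq w}$ of the $C_v$ with $v\in\tW^J$, $v\leq w$, is closed and is projective over $S$. Every quasi-compact closed subscheme of $\Gr_J$ lies in a finite union of these.
\end{Proposition}
\begin{proof}
Let $\Gr_{J,\leq w}$ be the image of $\mu_{\omega,\bs}$. It is closed and proper over $S$, and by (BT1) it has the required $k$-points. The complement of the open stratum of $X_\bs$ has closed image, consisting of cosets of elements of type less than $w$. Let $C_w$ be the complement of this image in $\Gr_{J,\leq w}$. As $w$ is minimal in $wW_J$, the preimage of $C_w$ is exactly the open stratum. So $y_w\colon\A^{\ell(w)}_S\to C_w$ is proper. It is bijective on $k$-points by (BT1), and hence is an isomorphism. The remaining assertions follow from Proposition \ref{prop:representable}.
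\end{proof}

We call the $C_w$ the \emph{cells} of $\Gr_J$. We now come to the key lemma.

\begin{Lemma}\label{lem:paving}
Let $T$ be an affine $S$-scheme, and let $g\in LG(T)$ have the same type at all $k$-points. For every word $\bs$ of length $n$, the scheme $T\times\A^n$ has a stratification whose strata are $T$-isomorphic to products $T\times\A^i\times\Gm^j$, such that $g\,y_\bs$ has constant type on each stratum.
\end{Lemma}
\begin{proof}
Arguing by induction and replacing $T$ by a stratum, we may assume that $\bs=(s)$. Let $w$ be the type of $g$. If $ws>w$, then $g\,y_s$ has type $ws$ everywhere.

Suppose that $ws<w$, and consider
\[
T\times\mathbb{P}^1=T\times_SP_s/I\longrightarrow\Gr_\emptyset,\qquad(t,pI)\mapsto g(t)pI.
\]
For $t\in T(k)$, we can write $g(t)P_s=g'P_s$ with $g'$ of type $ws$. So exactly one point of the line $g(t)P_s/I$ has type $ws$. All the others have type $w$, including the point $g(t)I$ at infinity. The locus $D$ of type $ws$ is the preimage of $\Gr_{\emptyset,\leq ws}$, so it is closed in $T\times\mathbb{P}^1$. Thus $D\to T$ is proper and bijective on $k$-points, and $D$ is the graph of a morphism $T\to\A^1$. After translating by this morphism, $D$ becomes $T\times\{0\}$ and its complement in $T\times\A^1$ becomes $T\times\Gm$.
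\end{proof}

\begin{Definition}
Let $Y\to T$ be a morphism of $S$-schemes. An $S$-morphism $h\colon Y\to\Gr_J$ is \emph{paved over $T$} if $Y$ has a stratification each of whose strata is $T$-isomorphic to $Y'\times T$ for some $k$-scheme $Y'$, and is mapped by $h$ into a single cell.
\end{Definition}

\begin{Corollary}\label{cor:paved}
\begin{enumerate}
\item[(a)] Every Bott--Samelson map $\mu_{\omega,\bs}$ is paved over $S$.
\item[(b)] For $w\in\tW$ and $v\in\tW^J$, the map
\[
\delta_{w,v}\colon\A^{\ell(w)}\times C_v\to\Gr_J,\qquad(z,c)\mapsto y_w(z)^{-1}y_v(c)P_J,
\]
is paved over $C_v$.
\end{enumerate}
\end{Corollary}
\begin{proof}
For (a), apply Lemma \ref{lem:paving} with $T=S$ and $g=\dot\omega$ to each stratum in \eqref{eq:BS}. For (b), write $y_w=\dot\omega y_\bs$ and apply it with $T=C_v$ and $g=y_v^{-1}\dot\omega$. Then take inverses, which inverts types.
\end{proof}

\section{Hecke stack}

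From now on $J$ and $J'$ are the sets attached to $\mcF$ and $\mcF'$. Put
\[
\Gr=\Gr_J,\qquad P=P_{J'},\qquad\Hk=[P\backslash\Gr].
\]
By Theorem \ref{thm:PZ}, the fibers $\Hk_0$ and $\Hk_1$ are $\Hk_k^{\mathrm{eq}}$ and $\Hk_k^{\mathrm{Witt}}$. We write $i_a$ for the inclusion of the fiber over $a$, and abbreviate $i_a^*M$ to $M_a$.

\subsection{Bounded and cellwise constant motives}
A \emph{bound} is a closed $P$-stable subscheme $Z\subset\Gr$ that is a finite union of cells. The bounds exhaust $\Gr$ by Proposition \ref{prop:cells}. The action of $P$ on a bound factors through $P^{(m)}$ for large $m$. Indeed, $\rho$ has a pole of some finite order $c$ on $\mcG_{J'}$ along $u=0$, so it sends $\ker(P\to P^{(m)})$ to matrices congruent to $1$ modulo $u^{m-c}$.

As usual, $\DA([P\backslash Z])$ means $\DA([P^{(m)}\backslash Z])$, which is independent of large $m$ by homotopy invariance. The categories of bounded motives are
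\[
\DA(\Gr)^{\bd}=\colim_Z\DA(Z),\qquad\DA(\Hk)^{\bd}=\colim_Z\DA([P\backslash Z]),
\]
with fully faithful transition functors given by extension by zero. Let $q^*\colon\DA(\Hk)^{\bd}\to\DA(\Gr)^{\bd}$ be the forgetful functor. The same definitions apply to the fibers, and $\DA_c(\Hk_a)$ consists of the bounded $M$ for which $q^*M$ is constructible.

\begin{Definition}
A motive on a scheme is \emph{constant} if it is pulled back from $\Spec k$. Let $\mcV\subset\DA(\Gr)^{\bd}$ and $\mcV_a\subset\DA(\Gr_a)^{\bd}$ be the full subcategories of motives that are constant on every cell. Let $\mcC\subset\DA(\Hk)^{\bd}$ be the full subcategory of those $M$ with $q^*M\in\mcV$.
\end{Definition}

By homotopy invariance, the constant motives on an affine space form a stable subcategory that is closed under colimits and extensions. Restriction to any $k$-point identifies it with $\DA(\Spec k)$. This applies to $S$, to the cells and to their fibers. By localization, $\mcV$ is generated under extensions by the objects $y_{w!}M$ with $w\in\tW^J$ and $M$ constant, and likewise for $\mcV_a$.

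On a fiber, equivariance forces constancy:
\begin{equation}\label{eq:automatic}
q^*M\in\mcV_a\quad\text{for every }M\in\DA(\Hk_a)^{\bd}.
\end{equation}
Indeed, the section in (BT3) identifies the restriction of $q^*M$ to $C_{w,a}$ with the pullback of its restriction to the point $\dot w$.

\begin{Lemma}\label{lem:integration}
Let $T$ be $S$ or a cell, let $f\colon Y\to T$ be a morphism over $S$, and let $h\colon Y\to\Gr$ be paved over $T$. Then $f_!h^*N$ is constant for every $N\in\mcV$.
\end{Lemma}
\begin{proof}
The motive $h^*N$ is constant on each stratum $Y'\times T$. By base change, its $!$-pushforward from that stratum to $T$ is constant. By localization, $f_!h^*N$ is an iterated extension of these pushforwards.
\end{proof}

\subsection{Convolution}\label{ss:convolution}
In this subsection $J=J'$. We use the usual definition of the monoidal structure, which is also the one in \cite{BC}. The stack $\Hk=BP\times_{BLG}BP$ is an algebra in the category of correspondences over $S$, and applying $\DA$ makes $\DA(\Hk)^{\bd}$ a monoidal $\infty$-category; see \cite[Remark 8.12]{Zhu25} and \cite[\S2.3, \S4]{Cho}. The same construction over a point $a$ defines convolution on $\DA(\Hk_a)^{\bd}$.

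The functor $i_a^*$ is monoidal for a formal reason. The point $a$ is a commutative algebra in correspondences over $S$, with unit $S\leftarrow a=a$, and $\Hk_a$ is the product of the algebras $\Hk$ and $a$. So this unit gives a morphism of algebras from $\Hk$ to $\Hk_a$, and $\DA$ sends that morphism to $i_a^*$.

The unit for convolution is the unit motive on the base cell $C_1=S$, extended by zero. To write down the product, identify $LG\times^P\Gr$ with $\Gr\times_S\Gr$ by $(g,hP)\mapsto(gP,ghP)$. Let $\delta\colon\Gr\times_S\Gr\to\Hk$ be the relative position map $(gP,hP)\mapsto Pg^{-1}hP$. Then
\begin{equation}\label{eq:convolution}
q^*(M\star N)\simeq\pr_{2!}(\pr_1^*q^*M\otimes\delta^*N).
\end{equation}

\begin{Lemma}\label{lem:convolution}
The subcategory $\mcC$ contains the unit and is closed under convolution.
\end{Lemma}
\begin{proof}
The first claim is clear. Let $M,N\in\mcC$, and restrict \eqref{eq:convolution} to a cell $C_v$. Stratify the first factor by cells $C_w$. Only finitely many contribute, and on each of them $q^*M$ is the pullback of some $M_w\in\DA(\Spec k)$. On $C_w\times_SC_v$ the map $\delta$ is the composite of $\delta_{w,v}$ with the projection $\Gr\to\Hk$. So $q^*(M\star N)|_{C_v}$ is an iterated extension of the motives $M_w\otimes\pr_{2!}\delta_{w,v}^*q^*N$. These are constant by Corollary \ref{cor:paved}(b) and Lemma \ref{lem:integration}.
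\end{proof}

\subsection{Comparison of the fibers}
We allow $J\neq J'$ again, and fix $a\in k$. We first ignore equivariance.

\begin{Proposition}\label{prop:nonequivariant}
The functor $i_a^*\colon\mcV\to\mcV_a$ is an equivalence.
\end{Proposition}
\begin{proof}
Fix $N\in\mcV$. Call $E\in\DA(\Gr)^{\bd}$ \emph{good} if $\Hom(N,E)\to\Hom(N_a,E_a)$ is an equivalence. The good objects form a stable subcategory. Let $M\in\DA(\Spec k)$, and denote its pullbacks by the same letter.

Let $\mu=\mu_{\omega,\bs}$ be a Bott--Samelson map, and let $f\colon X_\bs\to S$ be the structure map. We claim that $\mu_*M$ is good. By adjunction,
\[
\Hom(N,\mu_*M)=\Hom(f_\sharp\mu^*N,M).
\]
Both $\mu_*$ and $f_\sharp$ commute with $i_a^*$. So we must show that
\[
\Hom_S(f_\sharp\mu^*N,M)\longrightarrow\Hom_{\Spec k}\bigl((f_\sharp\mu^*N)_a,M\bigr)
\]
is an equivalence. Now $f_\sharp\mu^*N$ is a shift and twist of $f_!\mu^*N$, which is constant by Corollary \ref{cor:paved}(a) and Lemma \ref{lem:integration}. The claim follows from homotopy invariance.

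By \eqref{eq:BS}, the motive $\mu_*M=\mu_!M$ has a finite filtration whose graded pieces are the $(\dot\omega y_{\bs'})_!M$, one for each subword $\bs'$. By induction on the length of $\bs$, all the motives $(\dot\omega y_\bs)_!M$ are therefore good. Among them are the generators $y_{w!}M$ of $\mcV$. So $i_a^*$ is fully faithful on $\mcV$. Its essential image is then closed under extensions, and it contains the generators of $\mcV_a$.
\end{proof}

Now fix a bound $Z$ and a large $m$, and let $q\colon Z\to[P^{(m)}\backslash Z]$ be the quotient map. Write $\mcV(Z)$ and $\mcC(Z)$ for the subcategories of objects supported on $Z$. Both are closed under colimits. By Lemma \ref{lem:jets}, $P^{(m)}$ is the product of $S$ with the perfection of a smooth variety. So $q^*$ has a left adjoint $q_\sharp$ that commutes with $i_a^*$, and
\[
q^*q_\sharp\simeq\pr_{2\sharp}\alpha^*,\qquad\text{where }\alpha\colon P^{(m)}\times_SZ\to Z,\quad\alpha(p,c)=p^{-1}c.
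\]

\begin{Lemma}\label{lem:averaging}
The functor $q_\sharp$ maps $\mcV(Z)$ into $\mcC(Z)$.
\end{Lemma}
\begin{proof}
By purity, base change and Lemma \ref{lem:integration}, it suffices to show that $\alpha\colon P^{(m)}\times_SC_v\to\Gr$ is paved over $C_v$, for each cell $C_v\subset Z$.

Let $I'\subset P^{(m)}$ be the image of $I$. By Lemma \ref{lem:jets} it is the product of a $k$-scheme with $S$. The quotient $P^{(m)}/I'=P/I\subset\Gr_\emptyset$ is stratified by the cells indexed by $w\in W_{J'}$. The preimage of such a cell in $P^{(m)}$ is identified with $\A^{\ell(w)}\times I'$ by $(z,i)\mapsto y_w(z)i$. On this stratum,
\[
\alpha(y_w(z)i,c)=i^{-1}\delta_{w,v}(z,c),
\]
which lies in the same cell as $\delta_{w,v}(z,c)$. So we may take the product of $I'$ with the stratification of Corollary \ref{cor:paved}(b).
\end{proof}

\begin{Proposition}\label{prop:equivariant}
The functor $i_a^*\colon\mcC\to\DA(\Hk_a)^{\bd}$ is an equivalence.
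\end{Proposition}
\begin{proof}
It suffices to treat the objects supported on $Z$. There $q^*$ is conservative and preserves colimits. By the Barr--Beck--Lurie theorem \cite[\S4.7.3]{HA}, every equivariant motive $M$ is the colimit of its bar resolution $(q_\sharp q^*)^{\bullet+1}M$. With Lemma \ref{lem:averaging}, this shows that $\mcC(Z)$ is generated under colimits by the $q_\sharp E$ with $E\in\mcV(Z)$. With \eqref{eq:automatic}, it shows that $\DA([P_a\backslash Z_a])$ is generated under colimits by the $q_\sharp E'$ with $E'\in\mcV_a$ supported on $Z_a$.

For $E\in\mcV(Z)$ and $N\in\mcC(Z)$, Proposition \ref{prop:nonequivariant} shows that the restriction map
\[
\Hom(q_\sharp E,N)=\Hom(E,q^*N)\longrightarrow\Hom(E_a,q^*N_a)=\Hom((q_\sharp E)_a,N_a)
\]
is an equivalence. Since $i_a^*$ preserves colimits, it is fully faithful on $\mcC(Z)$, and its essential image is closed under colimits. By Proposition \ref{prop:nonequivariant} again, each $E'$ as above is $E_a$ for some $E\in\mcV$. This $E$ is supported on $Z$, because it is constant on every cell. So the essential image contains all the generators $q_\sharp E'=(q_\sharp E)_a$.
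\end{proof}

\subsection{The equivalence and its monoidality}
We can now prove Theorem \ref{thm:intro}, in the following more precise form.

\begin{Theorem}
The functor
\[
\Phi=i_1^*\circ(i_0^*|_\mcC)^{-1}\colon\DA(\Hk_k^{\mathrm{eq}})^{\bd}\longrightarrow\DA(\Hk_k^{\mathrm{Witt}})^{\bd}
\]
is an equivalence that depends only on the Pappas--Zhu data. It restricts to an equivalence of the constructible subcategories. For $\mcF=\mcF'$ it is monoidal.
\end{Theorem}
\begin{proof}
The functor $\Phi$ is an equivalence by Proposition \ref{prop:equivariant}.

Let $M\in\mcC$, and let $M_w\in\DA(\Spec k)$ be the motive whose pullback is $q^*M|_{C_w}$. If $M_a$ is constructible, then so is each $M_w$, by restriction to a $k$-point of $C_{w,a}$. The converse holds by localization. The condition on the $M_w$ does not involve $a$, so $\Phi$ and its inverse preserve constructibility.

Suppose that $\mcF=\mcF'$. By Lemma \ref{lem:convolution}, $\mcC$ is a full monoidal subcategory of $\DA(\Hk)^{\bd}$. The functors $i_0^*$ and $i_1^*$ are monoidal by \S\ref{ss:convolution}. A monoidal functor that is an equivalence on underlying categories is a monoidal equivalence \cite[Remark 2.1.3.8]{HA}. Hence $\Phi$ is monoidal, and so is its restriction to constructible objects.

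Finally, the family $\Hk\to S$ depends only on $\pi$ and the group schemes $\mcG_J$ and $\mcG_{J'}$. The cells are the orbits of $I$ in the fibers, so the only further choice entering $\mcC$ is that of the alcove. Another choice differs from ours by some $w\in W_{J'}$, and it replaces the cells by their translates under $\dot w$. By \eqref{eq:integral} we have $\dot w\in P(S)$. Translation by $\dot w$ therefore fixes every equivariant motive up to isomorphism, and $\mcC$ is unchanged.
\end{proof}

\end{document}
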